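\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}

\title[The constant in Davis' inequality]{Optimal stopping of the maximum
process and the constant in Davis' inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Davis' inequality bounds the expected maximum of a martingale by a multiple
of its expected square function. We treat it as an optimal stopping problem
for the maximum process in which the martingale is chosen as well. First, we
solve the one-sided problem explicitly and obtain
$\E\sup_t M_t\le\frac\pi2\E[M]_\infty^{1/2}$ for all c\`adl\`ag local
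martingales, where $\pi/2$ is best possible. Secondly, we show that the best
constant for $\sup_t|M_t|$ lies between $\pi/6+\sqrt3=2.2556\ldots$ and
$2+\log(4/3)=2.2876\ldots$. The best earlier bounds known to us are $2$ and
$\sqrt{10}$. Finally, we show that the best constant in the $L^p$ maximal
inequality for the conditional square function is $\sqrt{2p}$ when
$1.7\le p<2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $f=(f_n)_{n\ge0}$ be a real martingale with differences
$d_k=f_k-f_{k-1}$. We associate with $f$ its two maximum processes and its
square function,
\[
\overline f_n=\max_{k\le n}f_k,\qquad f_n^*=\max_{k\le n}|f_k|,\qquad
S_n=\Bigl(|f_0|^2+\sum_{k=1}^n|d_k|^2\Bigr)^{1/2}.
\]
By a theorem of Davis \cite{Davis}, $\E f_n^*$ and $\E S_n$ are comparable.
This paper is about the smallest constants $K^+$ and $K$ for which
\begin{equation}\label{davis}
\E\overline f_n\le K^+\,\E S_n\qquad\text{and}\qquad \E f_n^*\le K\,\E S_n
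\end{equation}
hold for all $f$ and $n$.

For the opposite comparison, of $\E S_n$ with $\E f_n^*$, the best constant
is known. It is $\sqrt3$ by Burkholder \cite{Burk}, and $1.27267\ldots$ for
continuous paths by Schachermayer and Stebegg \cite{SS}. Less is known about
(\ref{davis}). The best upper bound we are aware of is Garsia's
$K\le\sqrt{10}$ \cite{Garsia}. Os\k{e}kowski \cite{Os05} proved the sharp
inequality $\E|f_n|\le2\E S_n$, which shows that $K\ge2$. For continuous
paths the one-sided constant is $1.3069\ldots$; see \cite{Os10}. To our
knowledge neither $K^+$ nor $K$ has been determined.

We approach (\ref{davis}) through the problem
\begin{equation}\label{problem}
V_C(r,y)=\sup_{f\in\cM}\E\Bigl[r\vee\overline f_n-C\sqrt{y^2+S_n^2}\Bigr],
\qquad r,y\ge0.
\end{equation}
Here $C>0$, and $\cM$ is the set of real martingales $(f_0,\dots,f_n)$ of any
finite length which start at zero and take finitely many values. As $\cM$ is
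closed under stopping, (\ref{problem}) is an optimal stopping problem for the
maximum process in which one also selects the process. It turns out that
$V_C$ is finite exactly when $C\ge\pi/2$, and that it is then an elementary
function. This gives
\[
K^+=\pi/2 .
\]
For the two-sided maximum we fall short of the exact value. We prove
\[
2.2556\ldots=\pi/6+\sqrt3\le K\le2+\log(4/3)=2.2876\ldots,
\]
which determines $K$ to within $1.5$ per cent. The upper bound also holds in
Hilbert space.

It is natural to ask the same question for the conditional square function
$s_n=(\sum_{k\le n}\E[|d_k|^2|\cF_{k-1}])^{1/2}$. Burkholder and Gundy
\cite{BG} showed that $\|f_n^*\|_p\le C_p\|s_n\|_p$ for $p\le2$, and Wang
\cite{Wang} found the best constant $\sqrt{2/p}$ with $f_n$ in place of
$f_n^*$. Here we obtain the exact two-sided constant for $1.7\le p<2$.

Our method resembles the one that Ott \cite{Ott} used for capped stopping problems
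driven by the maximum of a spectrally negative L\'evy process, and which goes
back to \cite{DS,Peskir}. One follows the distance of the process from its
running maximum, derives a differential equation and a stopping boundary from
normal reflection and smooth fit, and verifies the candidate. As in
\cite{Ott}, the relevant process jumps in one direction only, although here
this is an outcome of the optimisation. In the two-sided problems we also use
a lower cap, below which the maximum is ignored. The passage between
inequalities and special functions is due to Burkholder; see \cite{Burk}.

Section \ref{application} gives a financial reading of the results, and
Section \ref{notation} collects two auxiliary facts. The results are stated
in Section \ref{main}, motivated in Section \ref{guess} and proved in Section
\ref{proofs}. Section \ref{example} describes the extremal behaviour. One
computation is deferred to the Appendix.

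\section{Application to hedging lookback options}\label{application}

Let $x_0=0,x_1,\dots,x_n$ be the cumulative price changes of an asset. A
lookback option pays $\overline x_n=\max_kx_k$, and a volatility contract
pays $y_n=(\sum_k(x_k-x_{k-1})^2)^{1/2}$. An inequality
\begin{equation}\label{hedge}
\overline x_n\le Cy_n+\sum_{k=1}^nh_{k-1}(x_k-x_{k-1}),
\end{equation}
valid for every path and with $h_k$ depending only on $x_0,\dots,x_k$, says
that $C$ volatility contracts and a trading strategy cover the option in
every model. Beiglb\"ock and Siorpaes \cite{BS} proved inequalities of this
kind, with $C=6$ for the two-sided maximum.

Taking expectations in (\ref{hedge}) shows that $C\ge\pi/2$ is necessary.
Theorem \ref{onesided} shows that $C=\pi/2$ suffices, with an explicit
position $h_k\in[0,1]$. Theorem \ref{twosided} lowers the two-sided constant
from $6$ to $2+\log(4/3)$.

\section{Notation and auxiliary results}\label{notation}

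Throughout, $\cH$ is a separable real Hilbert space. For a sequence
$x_0,\dots,x_n$ in $\R$ or $\cH$ we write $\Delta x_k=x_k-x_{k-1}$,
\[
x_k^*=\max_{j\le k}|x_j|\qquad\text{and}\qquad
y_k=\Bigl(|x_0|^2+\sum_{j=1}^k|\Delta x_j|^2\Bigr)^{1/2}.
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
\delta t-c\sqrt{1+t^2}\le-\sqrt{c^2-\delta^2}\qquad\text{for
$0\le\delta\le c$ and $t\ge0$.}
\end{equation}

\begin{lemma}\label{dp}
Suppose that $V_C$ is finite at some point.

\textup{(a)} $V_C$ is finite everywhere, Lipschitz, positively homogeneous
of degree one and convex in $r$. Moreover, $V_C(r,y)\ge r-Cy$.

\textup{(b)} If $\xi$ has mean zero and takes finitely many values, then
\[
V_C(r,y)\ge\E V_C\bigl((r-\xi)^+,\sqrt{y^2+\xi^2}\bigr).
\]
\end{lemma}

\begin{proof}
The expectation in (\ref{problem}) is convex in $r$, and Lipschitz in $(r,y)$
uniformly in $f$. The class $\cM$ is invariant under scaling and contains
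$f=0$. This proves (a).

For (b), take $\xi$ as the first step of $f$. On $\{\xi=t\}$, continue with
the increments of a $g\in\cM$ that is nearly optimal at
$((r-t)^+,\sqrt{y^2+t^2})$. At the terminal time we have
$r\vee\overline f=\xi+((r-\xi)^+\vee\overline g)$, and $\E\xi=0$.
\end{proof}

\section{Main results}\label{main}

\subsection{The one-sided maximum}
The map $\alpha\mapsto\alpha+\cot\alpha$ decreases from $\infty$ to $\pi/2$
on $(0,\pi/2]$. The solution of (\ref{problem}) is expressed through its
inverse.

\begin{theorem}\label{value}
\textup{(a)} If $C<\pi/2$, then $V_C\equiv\infty$.

\textup{(b)} If $C=\alpha+\cot\alpha$ with $\alpha\in(0,\pi/2]$, then
\[
V_C(r,y)=\begin{cases}
-\dfrac{y\cos(r/y)}{\sin\alpha},& r<\alpha y,\\[6pt]
r-Cy,& r\ge\alpha y.
\end{cases}
\]
\end{theorem}

Thus one should stop when the distance from the maximum reaches $\alpha$
times the square function. The limiting case $\alpha=\pi/2$ gives the sharp
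inequality.

\begin{theorem}\label{onesided}
Let $x_0,\dots,x_n$ be real numbers. Put
$\theta_k=\frac\pi2\wedge\frac{\overline x_k-x_k}{y_k}$, with $\theta_k=0$ if
$y_k=0$. Then
\begin{equation}\label{path1}
\overline x_n\le\frac\pi2\,y_n+\sum_{k=1}^n(1-\sin\theta_{k-1})\Delta x_k .
\end{equation}
Every real martingale satisfies $\E\overline f_n\le\frac\pi2\E S_n$, and the
constant $\pi/2$ is best possible.
\end{theorem}

\subsection{The two-sided maximum}
We need an auxiliary function. Put $k(t)=(3+t^2)/2$ for $|t|\le1$, and define
the even functions $\varphi$ and $\chi$ by
\[
\varphi''=1/k,\qquad\varphi(0)=\varphi'(0)=0,\qquad\chi=k-\varphi .
\]
Both are strictly convex and increase on $[0,1]$. On the triangle
$T=\{(a,b):b\ge0,\ |a|+b\le1\}$ let
\[
c(a,b)=\varphi(a)+\chi(|a|+b)+\varphi'(1)\,b .
\]
This function is strictly convex, and $c(a,0)=k(a)$. Also
\begin{equation}\label{corner}
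c(0,1)=2-\varphi(1)+\varphi'(1)=2+\int_0^1\frac{t\,dt}{k(t)}=2+\log\frac43 .
\end{equation}
With $m=|a|+b$ we have
$c(a,b)=k(m)+\int_{|a|}^m(\varphi'(1)-\varphi'(t))\,dt$. The integrand is at
least $(m-t)/k(m)$. Hence $c(a,b)\ge k(m)+b^2/(2k(m))$, and
\begin{equation}\label{clower}
c(a,b)^2\ge k(m)^2+b^2 .
\end{equation}

\begin{lemma}\label{gap}
Let $x,z\in\R$, and let $(a,b)$ maximise $L(a,b)=ax+bz-c(a,b)$ over $T$. For
$(a_1,b_1)\in T$ put $c_1=c(a_1,b_1)$ and $\delta=|a_1-a|$. Then
$\delta\le c_1$ and
\[
L(a,b)-L(a_1,b_1)\ge c_1-\sqrt{c_1^2-\delta^2}.
\]
\end{lemma}

This lemma is what yields the upper bound in the next result.

\begin{theorem}\label{twosided}
\textup{(a)} For $x_0,\dots,x_n\in\cH$ there are $h_k\in\cH$, depending
measurably on $x_0,\dots,x_k$ only, such that $|h_k|\le1$ and
\begin{equation}\label{path2}
x_n^*\le\Bigl(2+\log\frac43\Bigr)y_n+\sum_{k=1}^n\langle h_{k-1},\Delta x_k\rangle .
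\end{equation}
Every $\cH$-valued martingale satisfies $\E f_n^*\le(2+\log\frac43)\E S_n$.

\textup{(b)} If $\E f_n^*\le C\,\E S_n$ for all $f\in\cM$, then
$C\ge\pi/6+\sqrt3$.
\end{theorem}

\begin{corollary}\label{cadlag}
Let $M$ be a real c\`adl\`ag local martingale with $M_0=0$. Then
\[
\E\sup_{t\ge0}M_t\le\frac\pi2\,\E[M]_\infty^{1/2}\qquad\text{and}\qquad
\E\sup_{t\ge0}|M_t|\le\Bigl(2+\log\frac43\Bigr)\E[M]_\infty^{1/2}.
\]
The first constant is best possible. The second cannot be replaced by a
number smaller than $\pi/6+\sqrt3$.
\end{corollary}

\begin{remark}
We do not claim that either bound on $K$ is attained. The exact value of $K$
remains open.
\end{remark}

\subsection{The conditional square function}
For $s_n$ and exponents near $2$, a lower cap on the maximum can be imposed
at no cost. This leads to an exact two-sided constant.

\begin{theorem}\label{conditional}
Let $17/10\le p<2$. Every $\cH$-valued martingale with $f_0=0$ satisfies
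\[
\|f_n^*\|_p\le\sqrt{2p}\,\|s_n\|_p .
\]
The constant is best possible, already for real martingales.
\end{theorem}

\section{Guess and verify via smooth fit}\label{guess}

This section is heuristic and is not used in the proofs. It explains where
the formulae come from.

In (\ref{problem}), $r$ is the current distance from the maximum and $y$ is
the square function accumulated so far. By scaling, $V_C(0,y)=-Ay$ for a
constant $A$. A martingale can move away from its maximum without increasing
its square function: it drifts down at unit speed, and compensates by upward
jumps of size $D$ at rate $1/D$. If $D\ge r$, such a jump creates a new
maximum, after which the value is $-A\sqrt{y^2+D^2}$. Optimising over $D$
suggests that, in the continuation region,
\[
V=\max_D\bigl\{DV_r-A\sqrt{y^2+D^2}\bigr\}=-y\sqrt{A^2-V_r^2}.
\]
For a boundary $r=\alpha y$ we complement this equation by
\begin{align*}
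V_r(0,y)&=0&&\text{(normal reflection)},\\
V(\alpha y,y)&=(\alpha-C)y&&\text{(instantaneous stopping)},\\
V_r(\alpha y,y)&=1&&\text{(smooth fit)}.
\end{align*}
The strictly increasing solution is $V=-Ay\cos(r/y)$, with jump size
$D=y\tan(r/y)\ge r$. The boundary conditions give $A=1/\sin\alpha$ and
$C=\alpha+\cot\alpha$, and the smallest such $C$ is $\pi/2$.

In terms of the position $x$ and the maximum $z$, the one-sided value
$x+V(z-x,y)$ is a maximum of linear forms $ax+bz-cy$ with $a+b=1$. For the
two-sided problem we let $(a,b)$ range over the whole triangle $T$. The forms
with $b=0$ ignore the maximum. They are the active ones when $z/y$ is small,
and so they act as a lower cap. Long jumps from one side of the origin to the
other force $c(\pm1,0)\ge2$, which motivates the choice of $k$. Small steps
require the curvature of $c$ in $a$, at fixed $|a|+b$, to be at least $1/c$.
This is most demanding when $b=0$, and leads to $\varphi''=1/k$.

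\section{Proofs of main results}\label{proofs}

\begin{proof}[Proof of Theorem \ref{value}]
Let $C=\alpha+\cot\alpha$ and $A=1/\sin\alpha$. Put
$\gamma(\theta)=\cos\theta+\theta\sin\theta$ and define
\[
W(r,y)=A\max_{0\le\theta\le\alpha}\{r\sin\theta-y\gamma(\theta)\},
\qquad r\in\R,\ y\ge0 .
\]
The derivative in $\theta$ of the expression in braces is
$(r-y\theta)\cos\theta$. So for $y>0$ the maximum is attained at
$\theta=\alpha\wedge(r^+/y)$. Consequently $W(r,y)=W(r^+,y)\ge r-Cy$, and for
$r\ge0$ the function $W$ is given by the formula in (b).

\medskip
\emph{Supermartingale property.} We claim that, for $r\ge0$, $y>0$,
$\theta=\alpha\wedge(r/y)$ and $d\in\R$,
\begin{equation}\label{step1}
W\bigl(r-d,\sqrt{y^2+d^2}\bigr)\le W(r,y)-Ad\sin\theta .
\end{equation}
By homogeneity take $y=1$. Fix $\eta\in[0,\alpha]$ and consider
\[
F(t)=(\cos t+t\sin\eta)^2+(\sin\eta-\sin t)^2,\qquad 0\le t\le\pi/2 .
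\]
Since $F'(t)=2t\sin\eta\,(\sin\eta-\sin t)$, we have
$F(\theta)\le F(\eta)=\gamma(\eta)^2$. Together with (\ref{CS}) this gives
\begin{align*}
(r-d)\sin\eta-\gamma(\eta)\sqrt{1+d^2}+d\sin\theta
&\le r\sin\eta-\sqrt{\gamma(\eta)^2-(\sin\eta-\sin\theta)^2}\\
&\le(r-\theta)\sin\eta-\cos\theta\\
&\le(r-\theta)\sin\theta-\cos\theta .
\end{align*}
The last step holds because either $r=\theta$, or $r>\theta=\alpha\ge\eta$.
The right-hand side equals $W(r,1)/A$, so maximising over $\eta$ proves
(\ref{step1}). By continuity, (\ref{step1}) extends to $y=0$, with
$\theta=\alpha$ if $r>0$ and $\theta=0$ if $r=0$.

For $f\in\cM$ put $R_k=r\vee\overline f_k-f_k$, so that
$R_k=(R_{k-1}-d_k)^+$. By (\ref{step1}), the process
$W(R_k,\sqrt{y^2+S_k^2})$ is a supermartingale. As $W(r,y)\ge r-Cy$ and
$\E f_n=0$, we obtain $V_C\le W$.

\medskip
\emph{A differential inequality.} Now let $C>0$ be any constant for which
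$V_C$ is finite. Put $w(r)=V_C(r,1)$ and $A_*=-w(0)$. Fix $r\ge0$ and $D>0$
with $D\ge r$. Apply Lemma \ref{dp}(b) to the centred variable $\xi$ with
values $-\varepsilon$ and $D$. Lemma \ref{dp}(a) then gives
\[
(D+\varepsilon)w(r)\ge D\bigl(w(r+\varepsilon)-O(\varepsilon^2)\bigr)
-\varepsilon A_*\sqrt{1+D^2}.
\]
Letting $\varepsilon\downarrow0$, we find that the right derivative of $w$
satisfies
\begin{equation}\label{diffineq}
Dw'(r)\le w(r)+A_*\sqrt{1+D^2}.
\end{equation}
Taking $r=0$ and $D\downarrow0$ shows that $w'(0)\le0$. For $0<r<\pi/2$ we
may take $D=\tan r$, which gives $w'(r)\sin r-w(r)\cos r\le A_*$. This means
that the locally Lipschitz function
\[
q(r)=\frac{w(r)+A_*\cos r}{\sin r}
\]
is nonincreasing on $(0,\pi/2]$. Since $q(0+)=w'(0)\le0$, we conclude that
\begin{equation}\label{key}
r-C\le w(r)\le-A_*\cos r,\qquad0\le r\le\pi/2 .
\end{equation}
The choice $r=\pi/2$ gives $C\ge\pi/2$ and proves (a).

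\medskip
\emph{Identification of the value.} Return to $C=\alpha+\cot\alpha$. From
$V_C\le W$ we get $A_*\ge A$. By (\ref{key}), $A_*\le(C-r)/\cos r$ for
$r<\alpha$, and this bound tends to $A$ as $r\uparrow\alpha$. Hence $A_*=A$.

Now $w(\alpha)\ge\alpha-C=-A\cos\alpha$, that is, $q(\alpha)\ge0$. As $q$ is
nonincreasing and nonpositive, it vanishes on $(0,\alpha]$. Thus
$w(r)=W(r,1)$ for $r\le\alpha$. For $r\ge\alpha$ we have
$w(r)\ge r-C=W(r,1)$. Homogeneity and continuity complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{onesided}]
Take $\alpha=\pi/2$, so that $A=1$. Summing (\ref{step1}) along the sequence
gives
\[
\overline x_n-x_n-\frac\pi2y_n\le W(\overline x_n-x_n,y_n)
\le-|x_0|-\sum_{k=1}^n\sin\theta_{k-1}\,\Delta x_k .
\]
Adding $x_n=x_0+\sum_k\Delta x_k$ yields (\ref{path1}). For a martingale, the
sum in (\ref{path1}) has mean zero because its coefficients are bounded and
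predictable. Conversely, if $\E\overline f_n\le C\,\E S_n$ on $\cM$, then
$V_C(0,0)\le0$, and $C\ge\pi/2$ by Theorem \ref{value}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{twosided}]
(a) For $x\in\cH$ and $z,y\ge0$ define
\[
U(x,z,y)=\max_{(a,b)\in T}\{a|x|+bz-c(a,b)y\}.
\]
It is enough to establish the following properties:
\begin{itemize}
\item[(i)] $U(x,z,y)\ge z-(2+\log\frac43)y$;
\item[(ii)] $U(x,z\vee|x|,y)=U(x,z,y)$ and $U(x,|x|,|x|)\le0$;
\item[(iii)] for $y>0$ there is a Borel function $h=h(x,z,y)$ with $|h|\le1$
such that
\[
U\bigl(x+d,z,\sqrt{y^2+|d|^2}\bigr)\le U(x,z,y)+\langle h,d\rangle,
\qquad d\in\cH .
\]
\end{itemize}
Indeed, put $U_k=U(x_k,x_k^*,y_k)$. Then $U_0\le0$, and
$U_k\le U_{k-1}+\langle h_{k-1},\Delta x_k\rangle$ by (ii) and (iii). If
$y_{k-1}=0$, the path has not yet left the origin, and the same inequality
holds with $h_{k-1}=0$ by (ii). Summing and using (i) gives (\ref{path2}).
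Taking expectations gives the martingale inequality.

Property (i) follows from (\ref{corner}). For (ii), let $m=|a|+b$. By
(\ref{clower}),
\[
a|x|+b|x|-c(a,b)y\le m|x|-k(m)y ,
\]
and the right-hand side is the form belonging to $(m,0)\in T$. This proves
the first assertion. The second follows because $k(m)\ge m$.

\medskip
\emph{Verification of} (iii). By homogeneity take $y=1$. Write $x=|x|e$ with
$|e|=1$. Since $c$ is strictly convex, the maximiser $(a,b)$ for $U(x,z,1)$
is unique and depends continuously on $(|x|,z)$. By symmetry, $a\ge0$, and
$a=0$ if $x=0$. Put $h=ae$.

Given $d$, there are $v\in\cH$ and $b_1\ge0$ with $(|v|,b_1)\in T$ such that,
with $c_1=c(|v|,b_1)$,
\[
U\bigl(x+d,z,\sqrt{1+|d|^2}\bigr)=\langle v,x+d\rangle+b_1z-c_1\sqrt{1+|d|^2}.
\]
Let $\tau=\langle v,e\rangle$ and $\delta=|v-h|$. We claim that
\begin{equation}\label{vectorgap}
U(x,z,1)-(\tau|x|+b_1z-c_1)\ge c_1-\sqrt{c_1^2-\delta^2}.
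\end{equation}
Regard both sides as functions of $\tau\in[-|v|,|v|]$, using
$\delta^2=|v|^2+a^2-2a\tau$. The left-hand side is affine and the right-hand
side is convex. At the endpoints $\tau=\pm|v|$, both the bound
$\delta\le c_1$ and (\ref{vectorgap}) follow from Lemma \ref{gap}. Hence they
hold throughout. By (\ref{CS}) and (\ref{vectorgap}),
\[
U\bigl(x+d,z,\sqrt{1+|d|^2}\bigr)-\langle h,d\rangle
\le\tau|x|+b_1z-\sqrt{c_1^2-\delta^2}\le U(x,z,1).
\]

\medskip
(b) The assumption implies that $V_C(0,0)\le0$, so (\ref{key}) applies. We
show that $A_*\ge2$, by grafting a nearly optimal martingale for
(\ref{problem}) onto a long jump. Long jumps are also the reason for the
constant $2$ in \cite{Os05}.

Fix $\eta>0$, and choose $g\in\cM$ whose terminal maximum and square function
satisfy
\[
\E\Bigl[\overline g-C\sqrt{1+S(g)^2}\Bigr]\ge-A_*-\eta .
\]
Fix $\varepsilon\in(0,1)$ and an integer $N$, and put $u=\varepsilon/N$. Let
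$f$ start at zero and take steps $-u$ with probability $1/(1+u)$ and $+1$
with probability $u/(1+u)$. If the first $N$ steps are all downward, $f$
stops. After its first upward step, $f$ follows the increments of an
independent copy of $g$. This defines an element of $\cM$.

With probability $P=(1+u)^{-N}$ there is no upward step, and then
$f^*=\varepsilon$ and $S(f)=\varepsilon/\sqrt N$. Otherwise
\[
f^*\ge1-\varepsilon+\overline g\qquad\text{and}\qquad
S(f)\le\varepsilon/\sqrt N+\sqrt{1+S(g)^2}.
\]
Therefore
\[
0\ge\E[f^*-CS(f)]\ge P\varepsilon+(1-P)(1-\varepsilon-A_*-\eta)
-C\varepsilon/\sqrt N .
\]
Let $N\to\infty$, so that $P\to e^{-\varepsilon}$. Then divide by
$\varepsilon$ and let $\varepsilon,\eta\downarrow0$. This gives $A_*\ge2$.
Finally, (\ref{key}) with $r=\pi/6$ yields
$C\ge\pi/6+2\cos(\pi/6)=\pi/6+\sqrt3$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cadlag}]
We may assume that $M\in H^1$, that is, $\E[M]_\infty^{1/2}<\infty$. By
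Davis' inequality, both sides of each estimate are continuous on $H^1$. The
$L^2$-bounded martingales are dense in $H^1$ \cite[Chapter IV]{Protter}, so
we may assume that $M$ is one of them.

Apply Theorems \ref{onesided} and \ref{twosided} along the dyadic partitions
of $[0,t]$. The discrete maxima increase to the suprema over $[0,t]$. The
discrete square functions converge to $[M]_t^{1/2}$ in probability
\cite[Chapter II]{Protter}. They are bounded in $L^2$, so they converge in
$L^1$. Now let $t\to\infty$. The lower bounds hold because each $f\in\cM$
defines a piecewise constant c\`adl\`ag martingale.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conditional}]
We may assume that $\E s_n^p<\infty$. By stopping at the first $k$ with
$s_{k+1}>N$ and letting $N\to\infty$ afterwards, we may assume that $s_n$ is
bounded.

For $\lambda>0$ put $H(z)=\min\{pz^p-\lambda z^2,0\}$. This function vanishes
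up to the cap $z_\lambda=(p/\lambda)^{1/(2-p)}$. Beyond the cap,
$H''\le(p(p-1)-2)\lambda\le0$. Hence $H$ is concave and nonincreasing. With
$H'$ denoting the right derivative, define
\[
G_\lambda(x,z)=\lambda|x|^2+H(z)+H'(z)(|x|-z).
\]
The last two terms are of Az\'ema--Yor type \cite{AY}. If $r=z-|x|\ge0$, then
\[
G_\lambda(x,z)=\begin{cases}
\lambda|x|^2,& z<z_\lambda,\\
pz^p-p^2z^{p-1}r+\lambda r^2,& z\ge z_\lambda .
\end{cases}
\]
At $z=z_\lambda$ the second expression exceeds the first by
$p(2-p)z^{p-1}r\ge0$. It follows that $G_\lambda(x,z)$ is nondecreasing in
$\lambda$ when $|x|\le z$.

\medskip
\emph{Majorisation.} Put $B_\lambda=(1-p/2)(p^3/(2\lambda))^{p/(2-p)}$. We
claim that
\begin{equation}\label{major}
z^p\le G_\lambda(x,z)+B_\lambda,\qquad|x|\le z .
\end{equation}
For $z\ge z_\lambda$, minimising over $r$ gives
$z^p-G_\lambda\le p^4z^{2p-2}/(4\lambda)-(p-1)z^p$. The maximum of this bound
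is $B_\lambda$, attained at $z^{2-p}=p^3/(2\lambda)$.

For $z<z_\lambda$ it suffices that $z_\lambda^p\le B_\lambda$, which reads
\[
(2-p)\log\frac2{2-p}\le p\log\frac{p^2}2 .
\]
On $[1.7,2)$ the left-hand side decreases and the right-hand side increases.
At $p=1.7$ they equal $0.569\ldots$ and $0.625\ldots$, respectively. This
proves (\ref{major}).

\medskip
\emph{Supermartingale property.} Fix $\varepsilon>0$. Put
$t_k=\varepsilon+s_k^2$ and $\lambda_k=\frac{p^3}2(2pt_k)^{p/2-1}$. The
sequence $\lambda_k$ is predictable, bounded and nonincreasing. Concavity of
$H$ gives $G_\lambda(x,z\vee|x|)\le G_\lambda(x,z)$. Since $H'\le0$, the map
$x\mapsto G_\lambda(x,z)-\lambda|x|^2$ is concave. Jensen's inequality and
monotonicity in $\lambda$ therefore yield
\[
\E[G_{\lambda_k}(f_k,f_k^*)\mid\cF_{k-1}]
\le G_{\lambda_{k-1}}(f_{k-1},f_{k-1}^*)+\lambda_k(t_k-t_{k-1}).
\]
Comparison with an integral shows that
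$\sum_{k\le n}\lambda_k(t_k-t_{k-1})\le\frac p2(2pt_n)^{p/2}$. Moreover,
$B_{\lambda_n}=(1-\frac p2)(2pt_n)^{p/2}$ and $G_{\lambda_0}(0,0)=0$. By
(\ref{major}), $\E(f_n^*)^p\le\E(2pt_n)^{p/2}$. Now let
$\varepsilon\downarrow0$.

\medskip
\emph{Sharpness.} Fix $q>1$ and let $f_1=\pm1$ with equal probabilities. At
each later step, multiply $f$ by $q$ with probability
$\beta=1/(1+p(q-1))$. Otherwise multiply it by $1-1/p$ and stop. This is a
martingale, and a step from $x$ has conditional variance $(q-1)x^2/p$.
Summing a geometric series gives $s_n^2\le1+q^2(f_n^*)^2/(2p)$, so
\[
\|s_n\|_p\le1+q\|f_n^*\|_p/\sqrt{2p}.
\]
As $\beta q^p>1$, we have $\E(f_n^*)^p\ge(\beta q^p)^{n-1}\to\infty$. Hence
the best constant is at least $\sqrt{2p}/q$ for every $q>1$.
\end{proof}

\section{Example}\label{example}

We illustrate Theorem \ref{value} by following one excursion of the
martingale from Section \ref{guess}. Let $\alpha<\pi/2$ and $y=1$, and start
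at distance $r_0\in(0,\alpha)$ from the maximum. The martingale decreases at
unit speed. At distance $r$ it jumps up by $\tan r$ at rate $\cot r$. It is
stopped if the distance reaches $\alpha$.

The probability of reaching distance $r$ without a jump is
$\sin r_0/\sin r$. A jump from distance $r$ sets a new maximum and changes
$y$ to $1/\cos r$, so the value after it is $-A/\cos r$, where
$A=1/\sin\alpha$. Stopping is worth $\alpha-C=-A\cos\alpha$. The expected
value at the end of the excursion is thus
\[
-\frac{\sin r_0}{\sin\alpha}A\cos\alpha
-\int_{r_0}^\alpha\frac{\sin r_0\cos r}{\sin^2r}\,\frac A{\cos r}\,dr
=-A\cos r_0=V_C(r_0,1),
\]
and the strategy loses nothing. The constant $\pi/2$ corresponds to the limit
$\alpha\uparrow\pi/2$, in which the last jumps become arbitrarily long. The
constant $\pi/6+\sqrt3$ corresponds to $A=2$, that is, to $\alpha=\pi/6$.

\appendix
\section{A computation on the triangle}

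\begin{proof}[Proof of Lemma \ref{gap}]
Put $m=|a|+b$, $m_1=|a_1|+b_1$ and $\kappa=k(m_1)$. By (\ref{clower}),
\begin{equation}\label{A1}
\delta\le1+m_1\le\kappa\le\sqrt{c_1^2-b_1^2}.
\end{equation}
Write $G=L(a,b)-L(a_1,b_1)$ and
\[
\Gamma(t)=c_1-\sqrt{c_1^2-t^2}=\int_0^t\frac{s\,ds}{\sqrt{c_1^2-s^2}} .
\]
We must show that $G\ge\Gamma(\delta)$. By the symmetry
$(x,a,a_1)\mapsto(-x,-a,-a_1)$, we may assume that $a>0$ or that
$a=0\le a_1$.

For a convex function $F$ let $B_F(u,v)=F(u)-F(v)-F'(v)(u-v)\ge0$. The
one-sided derivative of $L$ at $(a,b)$ in the direction $(a_1-a,b_1-b)$ is
nonpositive. The derivative of $|a|+b$ in that direction is $a_1+b_1-m$.
Since also $\chi(m_1)\ge\chi(a_1+b_1)$, we obtain
\begin{equation}\label{A2}
G\ge B_\varphi(a_1,a)+B_\chi(a_1+b_1,m).
\end{equation}

\medskip
\emph{The case $a_1\ge a$.} For $0\le s\le\delta\le a_1$ we have
$k(a_1)-k(a_1-s)\ge s^2/2$ and $k\ge3/2$. Hence
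$k(a_1-s)^2+s^2\le k(a_1)^2\le c_1^2$. By (\ref{A2}),
\[
G\ge B_\varphi(a_1,a)=\int_0^\delta\frac{s\,ds}{k(a_1-s)}\ge\Gamma(\delta).
\]

\medskip
\emph{The case $a_1<a$.} Here
$B_\varphi(a_1,a)=\int_0^\delta s\varphi''(a_1+s)\,ds$. For $s\le b_1$ we
have $|a_1+s|\le m_1$, so $k(a_1+s)\le\kappa\le\sqrt{c_1^2-s^2}$ by
(\ref{A1}). Therefore
\begin{equation}\label{A3}
\int_0^{\delta\wedge b_1}s\varphi''(a_1+s)\,ds\ge\Gamma(\delta\wedge b_1).
\end{equation}
This settles the case $\delta\le b_1$.

Suppose now that $\ell=\delta-b_1>0$. Then $a_1+b_1<a\le m$, and so
\[
B_\chi(a_1+b_1,m)\ge\int_{b_1}^\delta(s-b_1)\chi''(a_1+s)\,ds .
\]
As $\varphi''+\chi''=1$, it follows from (\ref{A2}) and (\ref{A3}) that
\[
G\ge\Gamma(b_1)+\int_0^\ell\bigl(b_1\varphi''(a_1+b_1+u)+u\bigr)\,du .
\]
We have $|(1/k)'(t)|=4|t|/(3+t^2)^2\le1/4$ and $|a_1+b_1|\le m_1$. Thus
$\varphi''(a_1+b_1+u)\ge1/\kappa-u/4$, which gives
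\begin{equation}\label{A4}
G\ge\Gamma(b_1)+\ell\mu,\qquad\text{where}\quad
\mu=\frac{b_1}\kappa+\Bigl(1-\frac{b_1}4\Bigr)\frac\ell2 .
\end{equation}

On the other hand, put $E=\delta^2-b_1^2=\ell(2b_1+\ell)$ and
$N=\sqrt{c_1^2-b_1^2}$. By (\ref{A1}), $E\le\kappa^2\le N^2$, and hence
\[
\Gamma(\delta)-\Gamma(b_1)=N-\sqrt{N^2-E}\le\kappa-\sqrt{\kappa^2-E}.
\]
The last expression is the smaller root of $t(2\kappa-t)=E$. In view of
(\ref{A4}), it suffices to prove that $\ell\mu(2\kappa-\ell\mu)\ge E$. This
inequality is equivalent to
\begin{equation}\label{A5}
\kappa(1-b_1/4)-1-\mu^2\ge0 .
\end{equation}

We have $\kappa\ge3/2$ and $\ell\le1+|a_1|-b_1=1+m_1-2b_1$. Consequently
$0\le\mu\le(1+m_1)/2-b_1/3$. Using also $b_1\le m_1$, we find that the
left-hand side of (\ref{A5}) is at least
\[
\frac{(1-m_1)^2}4+b_1\Bigl(\frac{2m_1}9-\frac{m_1^2}8-\frac1{24}\Bigr).
\]
The bracket is concave in $m_1$ and positive at $m_1=1/4$ and $m_1=1$, so it
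is positive on $[1/4,1]$. For $m_1\le1/4$ the bracket is at least $-1/24$,
and the whole expression is at least $9/64-1/96>0$. This proves (\ref{A5}).
\end{proof}

\end{document}
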